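\documentclass{amsart}
\usepackage{amssymb}

\title{Vanishing Results for Toric Varieties Associated to Root Systems, by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmde}{Theorems D and E}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\begin{abstract}
Gashi proved vanishing theorems for line bundles on the toric varieties associated to $GL_n$ and $G_2$. They say that a lattice point in the projection of a certain polytope lifts to a lattice point of the polytope. We obtain the lift by taking a real lift and rounding its coordinates down.

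The proof is elementary and uses no list of cases. The part that treats $G_2$ applies unchanged to every root system. It thus also gives a short uniform proof of the root-theoretic conjecture of Kottwitz and Rapoport for split groups.
\end{abstract}

\maketitle

\section*{Introduction}

By Mazur's inequality \cite{mazur}, the Hodge vector of a lattice in an isocrystal dominates the Newton vector. Kottwitz and Rapoport \cite{krapo} reduced the converse, for a split group, to a statement about root systems: projection to the centre of a Levi subgroup maps the lattice points of a Weyl orbit polytope \emph{onto} the lattice points of its image (see also \cite{kot}, \S\S4.3--4.4). They proved this for $GL_n$ and $GSp_{2n}$, and Lucarelli \cite{luc} proved it for the classical groups. Gashi \cite{gashi} settled $G_2$, and showed that for $GL_n$ the Weyl orbit may be replaced by any positive orthogonal set. He also recast both results as vanishing theorems on the toric variety of the Weyl fan. These are Theorems A--E of \cite{gashi}, and we give a simpler proof of all five.

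The idea can be seen for $GL_3$. There the polytope lies in a plane $v_1+v_2+v_3=s$ and is cut out by inequalities $a_i\le v_i\le b_i$, where $s$, $a_i$, $b_i$ are integers. Projection along the root $(1,-1,0)$ remembers only $v_3$. If $y$ is a point of the polytope and $y_3$ is an integer, then $(\fl{y_1},\lceil y_2\rceil,y_3)$ satisfies the same constraints and has the same projection. In general we prove two facts (Lemma \ref{round}). For $GL_n$, rounding along one root does not leave the polytope. For a Weyl orbit of any type, rounding down all the simple root coordinates of a \emph{dominant} point does not leave the polytope.

Let us compare this with earlier proofs. For $G_2$, the proof in \cite{gashi} reduces to four families of examples, which are then computed. The Weyl orbit statement for all root systems was proved by Gashi in \cite{gashi2}, using minuscule Weyl group elements, the numbers game with a cutoff \cite{gs}, and folding. He \cite{he}, \S4, reached the converse to Mazur's inequality by another route, through conjugacy classes in affine Weyl groups. The Weyl orbit statement is also Lemma 1.5 of Hopkins and Postnikov \cite{hp}. They deduced it from a bound on projections of root polytopes, checked type by type, and asked for uniform proofs of both the statement and the bound (see \cite{cm} for partial progress). Our argument is such a proof of the statement; it does not address the bound. It rests on the fact that distinct simple roots have non-positive inner product.

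For $GL_n$, the proof in \cite{gashi} describes the weight spaces of $H^1$ topologically, treats $n=3$ and $n=4$ by hand, and continues by induction over root hyperplanes. The result can also be derived from combinatorial optimization, since the polytopes are the integral base polyhedra of submodular functions. It follows from Edmonds' intersection theorem \cite{edmonds}, from the theory of aggregation \cite{fujishige}, or from the theory of unimodular systems \cite{dk}. We use none of these. Our vanishing theorem for $GL_n$ comes down to the remark that an integer greater than $-1$ is non-negative. Rounding of this kind is familiar in that subject, and for this half we claim only economy.

Several ingredients are borrowed. The passage from lattice points to cohomology, and the plan of treating a Levi subgroup of $GL_n$ one root at a time, come from \cite{gashi}. The descent in Lemma \ref{round}(ii) adapts the textbook proof that a saturated set of weights contains every dominant weight below its highest one (\cite{humphreys}, \S13.4, Lemma B). Rounded points have also been used before: Proposition 2.2 of \cite{gashi2} concerns the lift obtained by rounding up, and Hamacher and Viehmann \cite{hv} approximate Newton points integrally from below. What we add is that the textbook descent still works when its target is not a lattice point, and that it then stops exactly at the target rounded down. We do not know an earlier source for this argument.

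Section \ref{setup} fixes notation and states the theorems. Section \ref{facts} collects standard facts, and Section \ref{key} proves the rounding lemma. The theorems for $GL_n$ and $SL_n$ are deduced in Section \ref{typeA}, and those for Weyl orbits in Section \ref{orbits}.

\section{Set Up and Main Results}\label{setup}

Let $G$ be a split connected reductive group with split maximal torus $T$ and Weyl group $W$. All Borel, parabolic and Levi subgroups are assumed to contain $T$. Put $X=X_*(T)$, and give $\fa=X\otimes_\Z\R$ a $W$-invariant inner product $(\,,)$. Let $R\subset X$ be the set of coroots of $G$. These are the roots of the complex dual group $\hat G$, and we call them \emph{roots}.

A Borel subgroup $B$ determines positive and simple roots in $R$. We write $u\le_B v$ if $v-u$ is a non-negative real combination of the $B$-simple roots. A vector is \emph{$B$-dominant} if its inner product with each $B$-simple root is non-negative. A Levi subgroup $M$ has its own roots $R_M\subset R$ and Weyl group $W_M$. Let $\fa_M$ be the orthogonal complement of $R_M$ in $\fa$. The orthogonal projection $\pr_M:\fa\to\fa_M$ is given by averaging over $W_M$.

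A \emph{positive orthogonal set} is a family $(x_B)$ of points of $X$, indexed by the Borel subgroups, such that
$$x_B-x_{B'}\in\Z_{\ge0}\,\alpha$$
whenever $B$ and $B'$ are adjacent and $\alpha$ is the root that is $B$-positive and $B'$-negative. For example, given $\mu\in X$, one may take for $x_B$ the $B$-dominant element of $W\mu$. We then say that $(x_B)$ \emph{arises from a Weyl orbit}.

The points of a positive orthogonal set lie in a single coset of $\Z R$ in $X$, which we denote by $\Lambda$. For a parabolic subgroup $P$ with Levi component $M$, the point $x_P=\pr_M(x_B)$ is the same for all $B\subset P$. We write $\Conv(x_B)$ and $\Conv(x_P)$ for the convex hulls of the two families.

We keep the lettering of \cite{gashi}, where Theorems A and C are stated for $G=G_2$. For that group $\Lambda=X$.

\begin{thma}
Let $G$ be arbitrary, and let $(x_B)$ arise from a Weyl orbit. Then, for every Levi subgroup $M$,
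\begin{equation}\label{main}
\pr_M\bigl(\Conv(x_B)\cap\Lambda\bigr)=\Conv(x_P)\cap\pr_M(\Lambda).
\end{equation}
\end{thma}

\begin{thmb}
Let $G=GL_n$, and let $(x_B)$ be any positive orthogonal set. Then, for every Levi subgroup $M$,
$$\pr_M\bigl(\Conv(x_B)\cap X\bigr)=\Conv(x_P)\cap\pr_M(X).$$
\end{thmb}

For $GL_n$, the coset $\Lambda$ consists of the points of $X=\Z^n$ having the same coordinate sum as the $x_B$. Since $\pr_M$ preserves the coordinate sum, the equality in Theorem B is again \eqref{main}.

Let $V_G$ be the smooth projective toric variety whose torus is $\hat T/Z(\hat G)$ and whose fan is the Weyl fan. The character lattice of this torus is $\Z R$. For a root $\alpha$, let $D_\alpha\subset V_G$ be the closure of the kernel of the character $\alpha$, and let $\cJ_{D_\alpha}$ be its ideal sheaf. A positive orthogonal set defines a $\hat T$-equivariant line bundle $\cL$ on $V_G$, the $x_B$ being its characters at the fixed points.

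\begin{thmc}
Let $G$ be arbitrary, and let $\cL$ arise from a Weyl orbit. Then $H^i(V_G,\cJ_{D_\alpha}\otimes\cL)=0$ for every root $\alpha$ and every $i\ge1$.
\end{thmc}

\begin{thmde}
Let $G=GL_n$ \emph{(Theorem D)} or $G=SL_n$ \emph{(Theorem E)}, and let $\cL$ be any globally generated line bundle on $V_G$. Then $H^i(V_G,\cJ_{D_\alpha}\otimes\cL)=0$ for every root $\alpha$ and every $i\ge1$.
\end{thmde}

\section{Some standard facts}\label{facts}

Nothing in this section is new (see \cite{akot}, \S\S12 and 23, and \cite{hp}, \S2.1). We include proofs of the two lemmas for completeness.

\begin{lemma}\label{borel}
For every $v\in\fa_M$ there is a Borel subgroup $B$ such that $v$ is $B$-dominant and the span of $R_M$ has a basis of $B$-simple roots. Such a $B$ lies in a parabolic subgroup with Levi component $M$.
\end{lemma}

\begin{proof}
Take $v'\in\fa_M$ orthogonal to no root outside $R_M$, and so close to $v$ that $(v,\alpha)<0$ implies $(v',\alpha)<0$ for all roots $\alpha$. Choose $B$ making $v'$ dominant. Then $v$ is dominant too. The roots orthogonal to $v'$ are those of $R_M$, and they are combinations of the simple roots orthogonal to $v'$. The parabolic subgroup is the one defined by $v'$.
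\end{proof}

Let $\Lambda$ be a coset of $\Z R$ in $X$. Call a polytope $Q\subset\fa$ \emph{admissible} for $\Lambda$ if, for every $B$, it has a greatest element $x_B$ for the order $\le_B$, and $x_B\in\Lambda$.

\begin{lemma}\label{convex}
\begin{itemize}
\item[(a)] The convex hull of a positive orthogonal set $(x_B)$ is admissible, with greatest elements $x_B$.
\item[(b)] If $Q$ is admissible and $v\le_B x_B$ for all $B$, then $v\in Q$.
\item[(c)] For a positive orthogonal set, $\pr_M(\Conv(x_B))=\Conv(x_P)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A minimal gallery $B=B_0,\dots,B_k=B'$ crosses no wall twice, so each $x_{B_j}-x_{B_{j+1}}$ is a non-negative multiple of a $B$-positive root. Hence $x_{B'}\le_B x_B$ for all $B'$, and the same holds for convex combinations of the $x_{B'}$.

(b) Any $\lambda\in\fa$ is dominant for some $B$, and then $(\lambda,v)\le(\lambda,x_B)$. So no hyperplane strictly separates $v$ from $Q$.

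(c) The inclusion $\supset$ is clear. Given $\lambda\in\fa_M$, choose $B\subset P$ for $\lambda$ by Lemma \ref{borel}. Every $y$ in the convex hull satisfies $(\lambda,\pr_M y)=(\lambda,y)\le(\lambda,x_B)=(\lambda,x_P)$, and we conclude as in (b).
\end{proof}

We quote the usual description of line bundles on toric varieties, in the case of $V_G$ and $D_\alpha$ (\cite{fulton}, \S\S3.4--3.5, and \cite{akot}, \S23). It is not needed for Theorems A and B.

\begin{proposition}\label{toric}
Up to isomorphism, the globally generated line bundles on $V_G$ are those defined by positive orthogonal sets. Let $\cL$ be defined by such a set $(x_B)$, and let $M$ be the Levi subgroup with $R_M=\{\pm\alpha\}$. Then $D_\alpha$ is a projective toric variety with character lattice $\Z R/\Z\alpha\cong\pr_M(\Z R)$, and:
\begin{itemize}
\item[(a)] $\cL$ and $\cL|_{D_\alpha}$ have no higher cohomology;
\item[(b)] $H^0(V_G,\cL)$ has a basis $\chi^u$ indexed by $u\in\Conv(x_B)\cap\Lambda$, and $H^0(D_\alpha,\cL|_{D_\alpha})$ has a basis $\chi^\nu$ indexed by $\nu\in\Conv(x_P)\cap\pr_M(\Lambda)$;
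\item[(c)] restriction to $D_\alpha$ sends $\chi^u$ to $\chi^{\pr_M(u)}$.
\end{itemize}
\end{proposition}

Consider the sequence $0\to\cJ_{D_\alpha}\otimes\cL\to\cL\to\cL|_{D_\alpha}\to0$. By (a), the first term has no cohomology in degrees $i\ge2$, and its $H^1$ is the cokernel of the restriction map on global sections. By (b) and (c), therefore,
\begin{equation}\label{bridge}
\text{\eqref{main} holds for $R_M=\{\pm\alpha\}$}
\iff H^i(V_G,\cJ_{D_\alpha}\otimes\cL)=0\ \text{ for all } i\ge1.
\end{equation}

\section{A Rounding Lemma}\label{key}

\begin{lemma}\label{round}
Let $Q$ be admissible for $\Lambda$, and let $z\in\Lambda$.
\begin{itemize}
\item[(i)] Suppose that $G=GL_n$, and let $\alpha$ be a root. If $y=z+t\alpha$ lies in $Q$, then so does $z+\fl{t}\alpha$.
\item[(ii)] Suppose that $Q$ is $W$-stable, and let $\alpha_1,\dots,\alpha_\ell$ be the simple roots of a Borel subgroup $B$. If $y=z+\sum_i t_i\alpha_i$ is $B$-dominant and lies in $Q$, then $z+\sum_i\fl{t_i}\alpha_i$ lies in $Q$.
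\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $x=z+\fl{t}\alpha$. For any $B$, expand
$$x_B-x=(x_B-y)+(t-\fl{t})\,\alpha$$
in the $B$-simple roots. The coefficients of $x_B-y$ are non-negative, and in type $A$ those of $\alpha$ are $0$ or $\pm1$. So the coefficients of $x_B-x$ are greater than $-1$. They are integers, because $x_B,x\in\Lambda$. Thus $x\le_B x_B$ for all $B$, and $x\in Q$ by Lemma \ref{convex}(b).

(ii) Consider the points
$$x=z+\sum_i m_i\alpha_i\in Q\qquad\text{with } m_i\in\Z \text{ and } m_i\ge\fl{t_i}\text{ for all } i.$$
There is at least one, namely $x_B$. Choose one with $\sum_i m_i$ minimal, and put $I=\{i: m_i>\fl{t_i}\}=\{i:m_i>t_i\}$. We must show that $I$ is empty.

Let $i\in I$. The reflection of $x$ in $\alpha_i$ lies in $Q$ and equals $x-k\alpha_i$, where $k=2(x,\alpha_i)/(\alpha_i,\alpha_i)$ is an integer. If $k\ge1$, then $x-\alpha_i\in Q$ by convexity, contrary to minimality. Hence $(x,\alpha_i)\le0$. Since $y$ is dominant,
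\begin{equation}\label{sign}
(x-y,\alpha_i)\le0\qquad\text{for all } i\in I.
\end{equation}
Write $x-y=a-b$, where
$$a=\sum_{i\in I}(m_i-t_i)\alpha_i,\qquad b=\sum_{j\notin I}(t_j-m_j)\alpha_j.$$
The coefficients in the first sum are positive, and those in the second are non-negative. So $(a,x-y)\le0$ by \eqref{sign}, and $(a,b)\le0$ because $(\alpha_i,\alpha_j)\le0$ for $i\ne j$. Adding these gives $(a,a)\le0$. Therefore $a=0$, and $I$ is empty.
\end{proof}

\section{Proofs of Theorems B, D, and E}\label{typeA}

Here $X=\Z^n$ and the roots are the vectors $e_i-e_j$ with $i\neq j$. A Borel subgroup amounts to a total order on $\{1,\dots,n\}$, the root $e_i-e_j$ being positive when $i$ precedes $j$.

\subsection{Proof of Theorems D and E}
The groups $GL_n$ and $SL_n$ give the same variety $V_G$ and the same divisors $D_\alpha$, so let $G=GL_n$. By \eqref{bridge} we must prove \eqref{main} for $R_M=\{\pm\alpha\}$. Put $Q=\Conv(x_B)$. By Lemma \ref{convex}(c), the claim is that if a line $z+\R\alpha$ with $z\in\Lambda$ meets $Q$, then it meets $Q\cap\Lambda$. This follows from Lemma \ref{round}(i). \qed

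\subsection{Proof of Theorem B}
The Levi subgroup $M$ corresponds to a partition of $\{1,\dots,n\}$ into $r$ blocks, and $\pr_M$ averages the coordinates in each block. It has the same fibres as the map $\sigma:\R^n\to\R^r$ that sums the coordinates in each block. By Lemma \ref{convex}(a) and (c), it suffices to show that
$$\sigma(Q)\cap\Z^r\subset\sigma(Q\cap\Z^n)\qquad\text{for every admissible } Q\subset\R^n.$$

We use induction on $n$. If all blocks are singletons, there is nothing to prove. Otherwise, renumber so that $n-1$ and $n$ lie in the same block. Then $\sigma=\sigma'\circ\pi$, where
$$\pi(v_1,\dots,v_n)=(v_1,\dots,v_{n-2},v_{n-1}+v_n)$$
and $\sigma'$ is a block sum map on $\R^{n-1}$.

The polytope $\pi(Q)$ is admissible for the group $GL_{n-1}$ and the coset $\pi(\Lambda)$. Indeed, given an order $B'$ on $\{1,\dots,n-1\}$, form $B$ by inserting $n$ directly after $n-1$. Then $\pi$ sends each $B$-positive root to a $B'$-positive root or to $0$, so $\pi(x_B)$ is the greatest element of $\pi(Q)$ for $\le_{B'}$.

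Now let $\nu\in\sigma(Q)\cap\Z^r$. By induction there is a point $y\in Q$ such that $u=\pi(y)$ is integral and $\sigma'(u)=\nu$. We have
$$y=(u,0)+y_n(e_n-e_{n-1}).$$
The point $(u,0)$ is integral and has the same coordinate sum as $y$, so it lies in $\Lambda$. By Lemma \ref{round}(i), the point $x=(u,0)+\fl{y_n}(e_n-e_{n-1})$ lies in $Q\cap\Z^n$. It satisfies $\sigma(x)=\sigma'(u)=\nu$. \qed

\section{Proofs of Theorems A and C}\label{orbits}

Let $Q=\Conv(x_B)=\Conv(W\mu)$. By Lemma \ref{convex}(c) we have $\Conv(x_P)=\pr_M(Q)$, which gives the inclusion $\subset$ in \eqref{main}.

Conversely, let $z\in\Lambda$ and suppose that $y=\pr_M(z)$ lies in $\pr_M(Q)$. Then $y\in Q$, because $\pr_M$ averages over $W_M$ and $Q$ is convex and $W$-stable. By Lemma \ref{borel}, choose $B$ so that $y$ is dominant and the kernel of $\pr_M$ is spanned by simple roots $\alpha_j$, $j\in J$. Then $y=z+\sum_{j\in J}t_j\alpha_j$ for some real $t_j$. By Lemma \ref{round}(ii),
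$$x=z+\sum_{j\in J}\fl{t_j}\alpha_j$$
lies in $Q\cap\Lambda$, and $\pr_M(x)=\pr_M(z)=y$. This proves Theorem A. Theorem C follows by \eqref{bridge}. \qed

\subsection{}
The points $x$ and $z$ have the same image already in $X/\Z R_M$. So the proof gives the conjecture of Kottwitz and Rapoport for split groups in its original form (\cite{gashi2}, Theorem 1.2), which keeps track of the torsion in this quotient. The converse to Mazur's inequality follows as explained in \cite{kot}, \S\S4.3--4.4. Taking $G$ adjoint, so that $X$ is the weight lattice of $R$, Theorem A becomes Lemma 1.5 of \cite{hp}.

\subsection{}
The counterexample at the end of \cite{gashi} shows that one cannot allow both an arbitrary group and an arbitrary positive orthogonal set. Realize the root lattice of $G_2$ as the vectors of $\Z^3$ with sum zero, and let $\alpha=(1,-1,0)$. The segment $Q$ from $(1,0,-1)$ to $(0,-1,1)$ is the convex hull of a positive orthogonal set, since its ends differ by a long root. It meets the line $\R\alpha$ only in $\alpha/2$, so \eqref{main} fails. Neither part of Lemma \ref{round} is available here: $\alpha$ has a coefficient $-2$ in some base of simple roots, and $Q$ is not $W$-stable.

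\end{document}
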